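\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\bar G}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\one}{\mathbf 1}
\newcommand{\cX}{\mathcal X}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Optimal rates for many-server fluid equations]{Optimal Rates of Convergence for the Measure-valued Fluid Equations of Many-Server Queues with Reneging}
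\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60K25, 60K05, 45M05, 90B22}
\keywords{many-server queues, reneging, fluid limits, rate of convergence, total variation, subexponential distributions, renewal equation}

\begin{abstract}
We study how fast the measure-valued fluid limit of the GI/G/N+G queue approaches equilibrium. For every service distribution with a density and finite mean, the total variation distance of the age measure from equilibrium is bounded in terms of the part of the initial discrepancy that is still in service. The bound is uniform over all traffic intensities $\la\ge1$, patience distributions and initial queues. For strongly subexponential service times, the distance and the surviving discrepancy agree up to a constant factor, at all times and for all initial conditions. For light tails we identify the optimal exponent when $\la>1$, and show by an exact solution that convergence at $\la=1$ can be exponentially slower than at every other load. Uniqueness of the invariant state is not assumed. When it fails, all solutions converge if and only if the service time has finite variance.
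\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background, Motivation and Results}

In the GI/G/N+G queue, $N$ identical servers process jobs in order of arrival, and a waiting job leaves when its patience runs out. Whitt \cite{Whi} proposed a fluid approximation for large $N$. Kang and Ramanan \cite{KR10}, building on \cite{KasR}, proved a fluid limit with state $(X,\nu,\eta)$. Here $X$ is the mass in the system, $\nu$ records the ages of the jobs in service, and $\eta$ records the times since arrival of the jobs whose patience has not expired. We take the mean service time to be one, so that the arrival rate $\la$ is the traffic intensity. In equilibrium the age measure is $(\la\wedge1)\nu_*$, where $\nu_*$ is the stationary age distribution of the service renewal process.

Our starting point is Theorem 3.2 of Atar, Kang, Kaspi and Ramanan \cite{AKKR}. It gives weak convergence to equilibrium when $\la<1$. When $\la>1$, it gives $\nu_t\to\nu_*$ provided the service hazard rate is decreasing, or is bounded away from zero and infinity. When $\la=1$ and the hazard rate is decreasing, it shows that the mass of $\nu_t$ tends to one. If the invariant state is unique, it also gives uniqueness of the random fixed point in these cases. The theorem provides no rate. Its authors ask for the full class of service distributions, for a unified proof, and for a more complete treatment of the critical regime.

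Earlier, Long and Zhang \cite{LZ} studied a residual-time formulation when the renewal function is concave or convex. (Their preprint states a more general result, but its proof passes from time averages to pointwise limits. Theorem \ref{th-queue}(3) below shows that some restriction is needed.) More recently, Kang \cite{Kan} used nonlinear Volterra equations to obtain the large-time behavior for $\la\ge1$ and a broad class of service distributions. Exponential rates for exponential service times are due to Liu and Whitt \cite{LW}. We know of no earlier rates for general service distributions.

Let $\Delta(t)$ be the total variation distance of $\nu_t$ from equilibrium. Let $\delta(t)$ be the mass of the initial discrepancy $|\nu_0-(\la\wedge1)\nu_*|$ that is still in service at time $t$. The function $\delta$ is explicit, and $\Delta\ge\delta$ always. We prove the following.
\begin{itemize}
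\item For $\la\ge1$ we have $\Delta\le\delta(0)\Gamma+\Gamma*\delta$, with an integrable kernel $\Gamma$ that depends only on the service distribution. No condition on the hazard rate is needed beyond those used to construct the model. An explicit extra term covers $\la<1$ (Theorem \ref{th-main}).
\item For strongly subexponential service times, such as Pareto, lognormal and heavy-tailed Weibull, this becomes the optimal estimate
\[
\delta(t)\le\Delta(t)\le C\delta(t),\qquad t\ge0,\ \la\ge1 .
\]
The constant $C$ depends only on the service distribution.
\item Every solution approaches the set of invariant states. When that set is not a single point, all solutions converge if and only if the service time has finite variance (Theorem \ref{th-queue}).
\item For light tails and $\la>1$, the optimal exponent is the spectral gap of the renewal equation. The same statement for $\la=1$ is false. We construct a solution with $X(t)=1+\eps e^{-\beta t}\sin t$, for service and patience distributions under which every load $\la\ne1$ has an exponent larger than $\beta$ (Theorem \ref{th-light}).
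\end{itemize}
For light tails at $\la=1$ we obtain an exponential bound, but we do not determine the best exponent in general.

In place of the relative entropy used in \cite{AKKR}, we follow the mass of the negative part of $\nu_t-(\la\wedge1)\nu_*$. This mass decreases on both sides of the discontinuity in the boundary condition. We estimate the decrease by showing that the positive and negative parts must overlap. This is Doeblin's idea, which was applied to the linear renewal equation in \cite{Gab} and to weakly nonlinear versions in \cite{CY}; see \cite{CM} for subgeometric variants. The nonlinearity here is not small, and our overlap estimate holds however the system switches between having idle servers and being saturated.

\subsection{Ramifications for Stationary Distributions}

As explained in \cite[Remark 3.3]{AKKR}, under the conditions of \cite{KR12} the scaled stationary distributions of the $N$-server systems are tight, and their limit points are random fixed points of the fluid equations. Theorem \ref{th-queue}(1) identifies all random fixed points. That argument therefore no longer needs a monotone or bounded hazard rate, and it places every limit point on the set of invariant states.

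\subsection{Organization of the Paper}

Section \ref{sec-model} recalls the model, and Section \ref{sec-main} states the results. Section \ref{sec-proof} proves the main estimate. Sections \ref{sec-queue} and \ref{sec-light} treat the queue and light-tailed service times. Auxiliary lemmas are in the appendices.

\subsection{Notation}

We write $\|\mu\|$ for the total variation norm of a signed measure, $\mu^\pm$ for its positive and negative parts, and $\langle\psi,\mu\rangle=\int\psi\,d\mu$. Functions on $\R_+$ are extended by zero to $(-\infty,0)$. We write $*$ for convolution and $\hat u(z)=\int_0^\infty e^{-zx}u(x)\,dx$. The constants $C,c>0$ may change from line to line. Numbered references to \cite{AKKR} follow its July 2021 version.

\section{Fluid Equations and Random Fixed Points}\label{sec-model}

\subsection{Fluid Equations}

Let $G$ and $G^r$ be the service and patience distribution functions. Put $\bG=1-G$, $\bG^r=1-G^r$ and $\bG_e(t)=\int_t^\infty\bG$. Let $H^s$ and $H^r$ be the right endpoints of the supports. The standing assumption of \cite{AKKR} is in force throughout.

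\begin{assumption}\label{ass}
The distributions $G$ and $G^r$ have densities $g$ and $g^r$ on $\R_+$, and means $1$ and $\theta^r<\infty$. Each of the hazard rates $h=g/\bG$ and $h^r=g^r/\bG^r$ is bounded or lower semicontinuous near the right endpoint of its support.
\end{assumption}

For a finite signed measure $\mu$ on $[0,H^s)$, define its surviving part $S_t\mu$ by
\[
\langle\psi,S_t\mu\rangle=\int\psi(x+t)\frac{\bG(x+t)}{\bG(x)}\,\mu(dx).
\]
Define $S^r_t$ in the same way using $\bG^r$. We use the fluid equations in integrated form.

\begin{definition}\label{def-fluid}
Let $X(t)\ge0$, and let $\nu_t$ and $\eta_t$ be finite measures on $[0,H^s)$ and $[0,H^r)$. The triple $(X,\nu,\eta)$ is a \emph{solution} with arrival rate $\la>0$ if there is a locally integrable $k\ge0$ such that, for all $t\ge0$,
\begin{gather}
\nu_t=S_t\nu_0+\bG(x)k(t-x)1_{[0,t)}(x)\,dx,\label{nu}\\
\eta_t=S^r_t\eta_0+\la\bG^r(x)1_{[0,t)}(x)\,dx,\label{eta}\\
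B(t):=\langle\one,\nu_t\rangle=X(t)\wedge1,\qquad Q(t):=(X(t)-1)^+\le\langle\one,\eta_t\rangle,\label{idle}\\
Q(t)=Q(0)+\la t-K(t)-R(t).\label{bal}
\end{gather}
Here
\[
K(t)=\int_0^tk(s)\,ds,\qquad R(t)=\int_0^t\!\int_0^{Q(s)}h^r\big((F^{\eta_s})^{-1}(y)\big)\,dy\,ds,
\]
and $(F^{\eta})^{-1}(y)=\inf\{x:\eta[0,x]\ge y\}$.
\end{definition}

Every solution of the weak equations in \cite[Definition 2.3]{AKKR} has this form, by \cite[Theorem 2.6]{AKKR}. Conversely, \eqref{nu} and \eqref{eta} imply the weak transport equations, by \cite[Theorem 4.1]{KasR}, and the balance equation for the servers follows by differentiating $B$. A solution exists whenever the initial condition satisfies \eqref{idle} and $\eta_0$ has no atoms \cite[Theorem 2.6]{AKKR}.

The functions $B$ and $Q$ are absolutely continuous. On the open set $\{B<1\}$ we have $Q=0$, so \eqref{bal} gives
\begin{equation}\label{kidle}
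k=\la\quad\text{a.e. on }\{B<1\}.
\end{equation}

\subsection{Invariant States and Random Fixed Points}

Put $\vr=\la\wedge1$, $\nu_*(dx)=\bG(x)\,dx$ and $\eta_*(dx)=\bG^r(x)\,dx$. Let $\Lambda(x)=\la\int_0^x\bG^r$, and define $\phi:[0,\la\theta^r]\to[0,\la]$ by
\[
\phi(\Lambda(x))=\la\bG^r(x),\qquad 0\le x\le H^r.
\]
This function is continuous and nonincreasing, with $\phi(0)=\la$ and $\phi(\la\theta^r)=0$. For $\la\ge1$ the set $\{\phi=1\}$ is a compact interval $[q_l,q_r]$, and $q_l>0$ exactly when $\la>1$. Put $\cX_\la=[1+q_l,1+q_r]$ for $\la\ge1$, and $\cX_\la=\{\la\}$ for $\la<1$. By \cite[Theorem 5.5]{KR12}, the set of invariant states is
\[
\cI_\la=\cX_\la\times\{\vr\nu_*\}\times\{\la\eta_*\}.
\]
Following \cite{AKKR}, a \emph{random fixed point} is the law of a random initial condition for which there is a solution having that same law at every time.

\section{Assumptions and Main Results}\label{sec-main}

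Given a solution, put
\[
\Delta(t)=\|\nu_t-\vr\nu_*\|,\qquad
\delta(t)=\int\frac{\bG(x+t)}{\bG(x)}\,|\nu_0-\vr\nu_*|(dx).
\]
The function $\delta$ is nonincreasing, is at most $2$, and tends to zero.

\begin{definition}
A nonincreasing integrable function $b:\R_+\to(0,\infty)$ is \emph{strongly subexponential} if $(b*b)(t)/b(t)\to2\int_0^\infty b$ as $t\to\infty$. We write $G\in\cS^*$ if $\bG$ is strongly subexponential.
\end{definition}

The class $\cS^*$ is due to Kl\"uppelberg \cite{Klu}. It contains the regularly varying distributions with finite mean, the lognormal distributions, and the Weibull distributions with shape parameter less than one.

\begin{theorem}\label{th-main}
There is a bounded integrable function $\Gamma\ge0$, which tends to zero at infinity and depends only on $G$, such that the following hold for every $\la>0$, every $G^r$ and every solution.
\begin{enumerate}
\item For all $t\ge0$,
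\begin{equation}\label{main}
\delta(t)\le\Delta(t)\le\delta(0)\Gamma(t)+(\Gamma*\delta)(t)+(B(t)-\la)^+ ,
\end{equation}
and the last term is zero when $\la\ge1$. If $G$ has an exponential moment, then $\Gamma(t)\le Ce^{-ct}$. If $\bG=O(b)$ for a strongly subexponential $b$, then $\Gamma=O(b)$.
\item If $\la<1$, then for $t>0$,
\[
(B(t)-\la)^+\le e(t):=\frac1t\Big[Q(0)+(1+\|\Gamma\|_1)\Big(\delta(0)+\int_0^t\delta\Big)\Big],
\]
and $e(t)\to0$. If $e(T)<1-\la$, then for all $t\ge T$ we have $B(t)<1$ and
\[
|X(t)-\la|\le\Delta(t)\le\delta(t)+(Q(0)+2T)\,\bG(t-T).
\]
\item If $G\in\cS^*$ and $\la\ge1$, then
\begin{equation}\label{two}
\delta(t)\le\Delta(t)\le C\delta(t),\qquad t\ge0,
\end{equation}
where $C$ depends only on $G$. For $\la<1$, \eqref{two} holds with a constant that also depends on the solution.
\item If $h\ge\eps_h>0$ a.e.\ and $\la\ge1$, then $\Delta(t)\le2e^{-\eps_ht}$ for all $t\ge0$.
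\end{enumerate}
\end{theorem}

In particular $\Delta(t)\to0$ in all cases. As an example of \eqref{two}, let $\bG(t)\sim ct^{-\alpha}$ with $\alpha>1$. From an empty start, $\Delta(t)$ is of exact order $t^{1-\alpha}$. If $\nu_0$ differs from $\vr\nu_*$, but only on a bounded set, then $\Delta(t)$ is of exact order $t^{-\alpha}$.

\begin{corollary}\label{cor-unif}
Let $m(t)=\sup_{x<H^s}\bG(x+t)/\bG(x)$. If $m(t)<1$ for some $t$, then $\Delta(t)\le Ce^{-ct}$ for all $\la\ge1$ and all solutions, with $C$ and $c$ depending only on $G$. Otherwise the supremum of $\Delta(t)$ over all solutions is at least $1$, for every $t$ and $\la$.
\end{corollary}

The next result concerns the other two components of the state.

\begin{theorem}\label{th-queue}
\begin{enumerate}
\item For every $\la>0$ and every solution, $\dist(X(t),\cX_\la)\to0$ and
\[
\|\eta_t-\la\eta_*\|=\|S^r_t(\eta_0-\la\eta_*)\|\to0 .
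\]
If $\la>1$, then $B(t)=1$ for all large $t$. The random fixed points are exactly the probability measures carried by $\cI_\la$.
\item Let $\la\ge1$. Suppose that $g^r$ is continuous and positive at a point $w_*$ with $\la\bG^r(w_*)=1$. Then $\cX_\la$ is a single point $x_*$, and for $0<\theta<h^r(w_*)$ every solution satisfies
\[
|X(t)-x_*|=O\Big(e^{-\theta t}+\Delta(t)+\int_0^te^{-\theta(t-s)}\Delta(s)\,ds\Big).
\]
If $G\in\cS^*$ and $\nu_0\neq\nu_*$, the right-hand side is $O(\delta(t))$.
\item Suppose that $\cX_\la$ is not a single point. Then $X(t)$ converges for every solution if and only if $G$ has finite variance.
\end{enumerate}
\end{theorem}

For light tails, let $\cG$ be the Laplace transform of $\bG$, so that $z\cG(z)=1-\hat g(z)$. The spectral gap of the renewal equation is
\[
\gamma_*=\sup\Big\{\gamma\ge0:\int_0^\infty e^{\gamma x}\bG(x)\,dx<\infty\ \text{ and }\ \cG(z)\ne0\text{ for }\re z\ge-\gamma\Big\}.
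\]

\begin{theorem}\label{th-light}
\begin{enumerate}
\item Let $\la>1$. If $0<\gamma<\gamma_*$ and $\int_0^\infty e^{\gamma t}\delta(t)\,dt<\infty$, then $\Delta(t)=O(e^{-\gamma t})$. The integral is finite whenever $\nu_0\le2\nu_*$. If $\gamma>\gamma_*$, there is a solution with $\nu_0\le2\nu_*$ for which $\Delta(t)$ is not $O(e^{-\gamma t})$.
\item There are numbers $0<\beta<\theta$ and a service distribution with $1/8\le h\le3$ and $\gamma_*=\theta$ for which the following hold when patience is exponential with rate $\theta$.
\begin{enumerate}
\item For $\la\ne1$ and $\gamma<\theta$, all three components of every solution converge to equilibrium at rate $O(e^{-\gamma t})$.
\item For $\la=1$ and all small $\eps>0$, there is a solution with
\[
X(t)=1+\eps e^{-\beta t}\sin t,\qquad \Delta(t)\ge\eps e^{-\beta t}(\sin t)^- .
\]
\end{enumerate}
\end{enumerate}
\end{theorem}

\begin{remark}
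For $\la\ge1$, the proof of Theorem \ref{th-main} uses only \eqref{nu}, the bound $B\le1$, and the inequality $k\ge1$ a.e.\ on $\{B<1\}$. The same estimates therefore hold without reneging, and for time-varying arrival rates that are at least one. They also hold for the aggregate age measure of the multiclass model in \cite[Section 5]{AKKR} when the total arrival rate is at least one.
\end{remark}

\section{Proof of Theorem \ref{th-main}}\label{sec-proof}

\subsection{A Monotone Functional}

Fix a solution, and put
\[
\mu=\nu_0-\vr\nu_*,\qquad f=k-\vr,\qquad p=f^+,\qquad n=f^- .
\]
Let $a_\pm(t)=\|S_t\mu^\pm\|$ and $\xi=a_+-a_-$, so that $\delta=a_++a_-$. Since $\nu_*=S_t\nu_*+\bG(x)1_{[0,t)}(x)\,dx$, equation \eqref{nu} gives
\[
\nu_t-\vr\nu_*=S_t\mu+\bG(x)f(t-x)1_{[0,t)}(x)\,dx .
\]
The measures $S_t\mu^\pm$ are mutually singular and are carried by $[t,\infty)$. The positive and negative parts of $\nu_t-\vr\nu_*$ therefore have masses
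\[
P=a_++\bG*p,\qquad N=a_-+\bG*n .
\]
Consequently
\begin{equation}\label{ident}
\Delta=P+N=\delta+\bG*|f|,\qquad B-\vr=P-N=\xi+\bG*f .
\end{equation}
This already proves $\Delta\ge\delta$. Since $B\le1$, we also have
\begin{equation}\label{PN}
P\le N+1-\vr,\qquad\text{with equality on }\{B=1\}.
\end{equation}

By Fubini's theorem, $a_\pm$ is absolutely continuous, and its derivative is $-\alpha_\pm$, where $\alpha_\pm(t)=\int g(x+t)\bG(x)^{-1}\mu^\pm(dx)$. Hence $P$ and $N$ are absolutely continuous, and a.e.
\[
P'=p-u_+,\qquad N'=n-u_-,\qquad\text{where}\quad u_+=\alpha_++g*p,\quad u_-=\alpha_-+g*n .
\]

\begin{lemma}\label{lem-mono}
Let $\rho=-N'$. Then $\rho=u_-$ a.e.\ on $\{B<1\}$, and $\rho=u_+\wedge u_-$ a.e.\ on $\{B=1\}$. In particular, $N$ is nonincreasing. If $\la\le1$, then $P$ is also nonincreasing.
\end{lemma}

\begin{proof}
On $\{B<1\}$, \eqref{kidle} gives $f=\la-\vr\ge0$ a.e., so $n=0$ and $\rho=u_-$. On $\{B=1\}$ we have $B'=0$ a.e., that is, $P'=N'$. There $u_+=p+\rho$ and $u_-=n+\rho$, and $p\wedge n=0$ gives $u_+\wedge u_-=\rho$. If $\la\le1$, then $p=0$ a.e.\ on $\{B<1\}$, so $P'\le0$ a.e.\ on both sets.
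\end{proof}

Fix $\ell>0$ with $\bG(\ell)\ge1/2$.

\begin{lemma}\label{lem-av}
For $s\ge0$ we have $\int_{s-\ell}^sp\le2P(s)$. If $b\ge0$ is nonincreasing and $M\ge\ell$, then
\[
\int_M^\infty b(x)p(s-x)\,dx\le\frac2\ell\int_{M-\ell}^\infty b(x)P(s-x)\,dx .
\]
The same inequalities hold with $(n,N)$ in place of $(p,P)$. In particular,
\begin{equation}\label{av}
\int_{s-\ell}^s|f|\le2\Delta(s),\qquad b*|f|\le2b(0)\Delta+\frac2\ell\,b*\Delta .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality holds because $\bG\ge1/2$ on $[0,\ell]$. For the second, use $b(x)\le\ell^{-1}\int_{x-\ell}^xb(y)\,dy$ and change the order of integration. This bounds the left-hand side by
\[
\frac1\ell\int_{M-\ell}^\infty b(y)\int_{s-y-\ell}^{s-y}p(v)\,dv\,dy,
\]
to which the first inequality applies. The proof for $(n,N)$ is the same. Taking $M=\ell$ gives \eqref{av}.
\end{proof}

\subsection{A Renewal Inequality}

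We now fix some constants, all depending only on $G$. Choose $M>\ell$ so large that the function
\[
V=\frac2\ell\,\bG\,1_{[M-\ell,\infty)}
\]
satisfies $\|V\|_1\le1/4$. Choose $L_0$ so that $g_0=(g\wedge1)1_{[0,L_0]}$ has integral $m_0>0$. By Lemma \ref{lem-spread}, there are $j\ge1$, $T_1>0$ and $c_1\in(0,1]$ such that
\begin{equation}\label{spread}
g^{*j}\ge c_1\quad\text{a.e. on }[T_1,\,T_1+2M+L_0+1].
\end{equation}
Put $T_0=T_1+M+L_0+1$ and $C_1=j/(m_0c_1)$.

\begin{proposition}\label{prop-key}
For all $t\ge M$,
\begin{equation}\label{key}
(1+C_1)N(t+T_0)\le\big(C_1+\tfrac14\big)N(t-M)+\delta(t)+(V*N)(t).
\end{equation}
\end{proposition}

\begin{proof}
Fix $t\ge M$ and put
\begin{gather*}
\Theta=N(t-M)-N(t+T_0)=\int_{t-M}^{t+T_0}\rho,\qquad y=\int_{t-M}^tn,\\
E=\delta(t)+(V*N)(t)+\tfrac14N(t-M).
\end{gather*}
Then \eqref{key} is equivalent to $N(t+T_0)\le C_1\Theta+E$.

\smallskip\noindent\textbf{Step 1.} \emph{The mass older than $M$ is accounted for by $E$.}
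For $s\ge M$, Lemma \ref{lem-av} with $b=\bG$ gives
\[
N(s)\le\int_{s-M}^sn+\delta(s)+(V*N)(s),\qquad P(s)\le\int_{s-M}^sp+\delta(s)+(V*P)(s).
\]
The first inequality yields
\begin{equation}\label{young-}
N(t)\le y+E .
\end{equation}
Now suppose that $s\ge t$ and $B(s)=1$. By \eqref{PN}, $P(s)=N(s)+1-\vr$ and $V*P\le V*N+(1-\vr)/4$. So the second inequality remains true with $P$ replaced by $N$ on both sides. Write
\[
(V*N)(s)=\frac2\ell\int_0^{s-M+\ell}\bG(s-v)N(v)\,dv .
\]
Since $\bG$ is nonincreasing, the range $v\le t-M+\ell$ contributes at most $(V*N)(t)$. Since $N$ is nonincreasing, the remaining range contributes at most $N(t-M)/4$. Also $\delta(s)\le\delta(t)$. Thus
\begin{equation}\label{young+}
N(s)\le\int_{s-M}^sp+E\qquad\text{if }s\ge t\text{ and }B(s)=1 .
\end{equation}

\smallskip\noindent\textbf{Step 2.} \emph{The young negative mass spreads out unless it is destroyed.}
Let $\tilde n$ and $\tilde\rho$ be the functions $n$ and $\rho$ multiplied by $1_{[t-M,\infty)}$. We have $n+\rho=u_-\ge g*\tilde n$, and $g*\tilde n$ vanishes before time $t-M$. Hence $\tilde n\ge g*\tilde n-\tilde\rho$ a.e. Iterating this inequality gives
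\[
u_-\ge g*\tilde n\ge g^{*j}*\tilde n-r,\qquad\text{where}\quad r=\sum_{i=1}^{j-1}g^{*i}*\tilde\rho\ge0 .
\]
Let $J=[t+T_1,t+T_0]$. By \eqref{spread} and the definition of $\Theta$,
\begin{equation}\label{lower}
u_-\ge c_1y-r\quad\text{a.e. on }J,\qquad \int_Jr\le(j-1)\Theta .
\end{equation}

\smallskip\noindent\textbf{Step 3.} \emph{It then meets either idle servers or positive mass.}
Let $J_0=[t+T_1+M,\,t+T_1+M+1]\subset J$.

Suppose first that $B<1$ throughout $J_0$. Then $\rho=u_-$ a.e.\ on $J_0$, and \eqref{lower} gives $\Theta\ge c_1y-(j-1)\Theta$. Thus $y\le C_1\Theta$, and \eqref{young-} gives $N(t+T_0)\le N(t)\le C_1\Theta+E$.

Otherwise $B(s)=1$ for some $s\in J_0$. Put
\[
z=\int_{s-M}^sp,\qquad \chi=g_0*(p\,1_{[s-M,s]}).
\]
The function $\chi$ is supported in $[s-M,s+L_0]\subset J$. It satisfies $0\le\chi\le z\wedge u_+$ and $\int\chi=m_0z$. Since $\chi\le z$, it follows that
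\[
\int_J\chi\wedge(c_1y)\ge m_0\,(z\wedge c_1y)\ge m_0c_1(y\wedge z).
\]
By Lemma \ref{lem-mono} and \eqref{lower}, $\rho\ge u_+\wedge u_-\ge\chi\wedge(c_1y)-r$ a.e.\ on $J$. Integrating over $J$ gives $j\Theta\ge m_0c_1(y\wedge z)$. Therefore, by \eqref{young-} and \eqref{young+},
\[
N(t+T_0)\le N(t)\wedge N(s)\le y\wedge z+E\le C_1\Theta+E .\qedhere
\]
\end{proof}

\subsection{Completion of the Proof}

\begin{proof}[Proof of Theorem \ref{th-main}(1)]
Put $T_2=T_0+M+1$, $\iota=1_{[0,T_2]}$ and
\[
W(x)=\frac{(C_1+\frac14)1_{[T_2-1,T_2]}(x)+V(x-T_0)}{1+C_1}.
\]
Then $\|W\|_1\le(C_1+\frac12)/(C_1+1)<1$. For $t\ge T_2$, apply \eqref{key} at time $t-T_0$. By monotonicity,
\[
N(t-T_0-M)\le\int_{T_2-1}^{T_2}N(t-x)\,dx,\qquad \delta(t-T_0)\le(\iota*\delta)(t).
\]
For $t<T_2$ we have $N(t)\le N(0)\le\delta(0)$. Hence, on all of $\R_+$,
\[
N\le\delta(0)\iota+\iota*\delta+W*N .
\]
Since $N$ is bounded, iteration gives
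\begin{equation}\label{Nbound}
N\le\delta(0)\Gamma_0+\Gamma_0*\delta,\qquad\text{where}\quad\Gamma_0=\sum_{i\ge0}W^{*i}*\iota .
\end{equation}
The $i$th term of the series is at most $\|W\|_1^i$, has integral $T_2\|W\|_1^i$, and tends to zero at infinity. So $\Gamma=2\Gamma_0$ is bounded, integrable, and tends to zero. By \eqref{ident}, $\Delta=2N+B-\vr\le2N+(B-\la)^+$. This proves \eqref{main}.

If $G$ has an exponential moment, then $\int e^{cx}W(x)\,dx<1$ for small $c>0$. The series then shows that $e^{ct}\Gamma_0(t)$ is bounded.

Finally, let $\bG=O(b)$ with $b$ strongly subexponential. We use a standard Kesten-type argument; compare \cite{AFK}. By Lemma \ref{lem-sub}, $W\le C_2b$ for some $C_2$. Let $A(t)=\sup_{s\le t}\Gamma_0(s)/b(s)$, which is finite. For $t>T_2\vee2y$, split the integral $\Gamma_0(t)=\int_0^tW(x)\Gamma_0(t-x)\,dx$ at $x=y$ and $x=t-y$. This gives
\[
\Gamma_0(t)\le A(t)\Big[\|W\|_1b(t-y)+C_2\int_y^{t-y}b(x)b(t-x)\,dx\Big]+C_2\|\Gamma_0\|_1b(t-y).
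\]
Choose $y$ with $\|W\|_1+2C_2\int_y^\infty b<1$. By Lemma \ref{lem-sub}, there is $m_1<1$ such that $\Gamma_0(t)/b(t)\le m_1A(t)+C$ for all large $t$. Hence $A$ is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}(2)]
By \eqref{bal}, $F(t):=\int_0^tf=K(t)-\la t\le Q(0)$. Since $P$ is nonincreasing, \eqref{ident} gives
\[
tP(t)\le\int_0^tP=\int_0^t(N+\xi)+(\bG*F)(t)\le\int_0^t(N+\delta)+Q(0).
\]
Together with \eqref{Nbound}, this shows that $(B-\la)^+\le P\le e$. Also $e(t)\to0$ because $\delta(t)\to0$.

If $e(T)<1-\la$, then $B\le\la+P(T)<1$ on $[T,\infty)$. On that interval $X=B$, and $f=0$ a.e. The last claim now follows from \eqref{ident}, since $\int_0^T|f|\le K(T)+\la T\le Q(0)+2T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}(3)]
Since $G\in\cS^*$, we have $\bG*\bG\le C\bG$ on $\R_+$. Lemma \ref{lem-sub} gives $\bG(t)\le C\bG(t+1)$, and part (1) gives $\Gamma\le C\bG$. For all $x,t\ge0$,
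\[
\int_0^t\bG(t-s)\bG(x+s)\,ds\le(\bG*\bG)(x+t)\le C\bG(x+t).
\]
We also have $\bG(x)\bG(t)\le C\bG(x+t)$. For $x<1$ this follows from $\bG(x+t)\ge\bG(t+1)$. For $x\ge1$ it follows from
\[
(\bG*\bG)(x+t)\ge\int_{x-1}^x\bG(y)\bG(x+t-y)\,dy\ge\bG(x)\bG(t+1).
\]
Integrating the two inequalities against $|\mu|(dx)/\bG(x)$ gives
\begin{equation}\label{dom}
\bG*\delta\le C\delta,\qquad \delta(0)\,\bG\le C\delta .
\end{equation}
For $\la\ge1$, \eqref{two} now follows from \eqref{main}. For $\la<1$ and $\delta(0)>0$, it follows from part (2), \eqref{dom} and Lemma \ref{lem-sub}. For $\la<1$ and $\delta(0)=0$, Lemma \ref{lem-mono} gives $P=N=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-main}(4)]
Here $g\ge\eps_h\bG$ a.e., so $u_+\ge\eps_hP$ and $u_-\ge\eps_hN$ a.e. Since $P=N$ on $\{B=1\}$, Lemma \ref{lem-mono} gives $N'\le-\eps_hN$ a.e. It remains to note that $\Delta\le2N$ and $N(0)\le1$.
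\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-unif}]
The function $m$ is nonincreasing and submultiplicative. If $m(t)<1$ for some $t$, then $m$ decays exponentially. Since $\bG\le m$ and $\delta\le2m$, the first claim follows from \eqref{main}. For the second, let $\nu_0$ be the unit mass at $x$, with $X(0)=1$ and $\eta_0=0$. Then $\Delta(t)\ge\delta(t)\ge\bG(x+t)/\bG(x)$.
\end{proof}

\section{Results Regarding the Queue}\label{sec-queue}

\subsection{A Scalar Equation}

Versions of the following equation appear in \cite{LZ} and \cite[Section 4.4]{AKKR}. We need it for arbitrary initial conditions.

\begin{lemma}\label{lem-ode}
Let $\la\ge1$. There is $t_0<\infty$ such that
\begin{equation}\label{ode}
Q'=\phi(Q)-1-f\quad\text{a.e. on }[t_0,\infty).
\end{equation}
If $\eta_0=\la\eta_*$, one may take $t_0=0$.
\end{lemma}

\begin{proof}
By \eqref{eta}, the distribution function of $\eta_t$ equals $\Lambda$ on $[0,t)$. The substitution $y=\Lambda(x)$ gives
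\[
\int_0^qh^r\big((F^{\eta_t})^{-1}(y)\big)\,dy=\la-\phi(q),\qquad 0\le q\le\Lambda(t).
\]
So \eqref{ode} holds at almost every $t$ with $Q(t)\le\Lambda(t)$. If $\eta_0=\la\eta_*$, then $\eta_t=\la\eta_*$, the identity holds for all $q\le\la\theta^r$, and the last claim follows.

In general, put $Z=Q-\Lambda$. On $\{Z>0\}$ the identity gives $R'(t)\ge\la G^r(t)$. Hence, a.e.\ on that set,
\[
Z'(t)\le\la-k(t)-\la G^r(t)-\la\bG^r(t)=-k(t)\le0 .
\]
Thus $Z(t)>0$ forces $Z>0$ on $[0,t]$, and then $Z(t)\le Q(0)-K(t)$. By \eqref{av} and Theorem \ref{th-main}, $\int_{t-\ell}^tk\to\ell$, so $K(t)\to\infty$. Any $t_0$ with $K(t_0)\ge Q(0)$ therefore has the required property.
\end{proof}

For $\la\ge1$, put $y(t)=\dist(Q(t),[q_l,q_r])$. Since $\phi$ is nonincreasing, \eqref{ode} gives
\begin{equation}\label{dist}
y'\le-|\phi(Q)-1|+|f|\quad\text{a.e. on }[t_0,\infty).
\end{equation}
Since $X=Q+B$, we also have $\dist(X,\cX_\la)\le y+\Delta$.

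\begin{proof}[Proof of Theorem \ref{th-queue}(1) and (2)]
The claim about $\eta$ follows from \eqref{eta} and dominated convergence. For $\la<1$, the convergence of $X$ is part of Theorem \ref{th-main}(2).

Let $\la\ge1$ and $\eps>0$. Choose $\omega\in(0,\eps]$ such that $|\phi(q)-1|\ge\omega$ whenever $\dist(q,[q_l,q_r])\ge\eps$. By \eqref{av}, there is $t_1\ge t_0$ such that $\int_s^{s+1}|f|\le\omega/2$ for all $s\ge t_1$. If $y\ge\eps$ on an interval $[s,t]\subset[t_1,\infty)$, then \eqref{dist} gives
\[
y(t)\le y(s)-\omega(t-s)/2+\eps/2 .
\]
So $y$ falls below $\eps$, and afterwards it never exceeds $3\eps/2$. Hence $y(t)\to0$. If $\la>1$, then $q_l>0$, so $Q>0$ and $B=1$ at all large times.

The quantity $\dist(X(t),\cX_\la)+\Delta(t)+\|\eta_t-\la\eta_*\|$ is a Borel function of the state, and it tends to zero along every solution. Under a random fixed point its law does not depend on $t$, so it vanishes almost surely at $t=0$. Conversely, each point of $\cI_\la$ is a constant solution. This proves (1).

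In the setting of (2), $\phi$ has derivative $-h^r(w_*)<0$ at $q_*=\Lambda(w_*)$. Thus $q_l=q_r=q_*$, and $|\phi(Q)-1|\ge\theta y$ at all large times. Integrate \eqref{dist} and apply \eqref{av} with $b(x)=e^{-\theta x}$ to obtain the stated bound. If $G\in\cS^*$, then $e^{-\theta x}\le C\bG(x)$ by Lemma \ref{lem-sub}. The last claim then follows from \eqref{two} and \eqref{dom}.
\end{proof}

\subsection{Proof of Theorem \ref{th-queue}(3)}

Here $\la\ge1$ and $q_l<q_r$. Put $F(t)=\int_0^tf$. Note that $G$ has finite variance if and only if $\bG_e$ is integrable.

\smallskip\noindent\textbf{Finite variance.}
We have $\int_0^t\bG*f=F(t)-(\bG_e*f)(t)$. So integrating the second identity in \eqref{ident} gives
\[
F(t)=(\bG_e*f)(t)+\int_0^ta_--\int_0^t(a_++1-B).
\]
The first term tends to zero, by \eqref{av}, because $\Delta$ is bounded and tends to zero. The second term converges, because $\mu^-\le\nu_*$ implies $a_-\le\bG_e$. The last integral is nondecreasing in $t$. Hence
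\begin{equation}\label{noup}
\lim_{s\to\infty}\ \sup_{t\ge s}\,(F(t)-F(s))=0 .
\end{equation}
Suppose that $Q$ does not converge. Since $y\to0$, there are $q_l<q_1<q_2<q_r$ and arbitrarily late intervals $[s,t]$ on which $Q$ moves from $q_2$ to $q_1$ without leaving $[q_1,q_2]$. On such an interval \eqref{ode} reads $Q'=-f$, so $F(t)-F(s)=q_2-q_1$. This contradicts \eqref{noup}. Since $B\to1$, it follows that $X=Q+B$ converges.

\smallskip\noindent\textbf{Infinite variance.}
We use a gliding hump construction. Let $U$ be the renewal measure of $G$, including its atom at zero. For a bounded interval $J\subset\R_+$, put
\[
\xi_J(t)=\int_J\bG(x+t)\,dx,\qquad \Phi_J=U*\xi_J .
\]
The function $\xi_J$ is nonincreasing, with $\xi_J(0)=\nu_*(J)$ and $\int\xi_J=\int_J\bG_e$. We use the bound $U((x,x+1])\le U([0,1])$ and the key renewal theorem \cite[Chapter V]{Asm}. They give
\[
0\le\Phi_J\le U([0,1])\Big(1+\int_J\bG_e\Big),\qquad \lim_{t\to\infty}\Phi_J(t)=\int_J\bG_e .
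\]
Moreover, $\Phi_J(t)\le U([0,t])\,\nu_*(J)$.

Since $\bG_e$ is not integrable, there are bounded intervals $J$ arbitrarily far out with $\int_J\bG_e=1$. Let $J_0=[0,1)$ and $s_0=0$. For $i\ge1$, choose inductively such an interval $J_i$ to the right of $J_{i-1}$, and then a time $s_i>s_{i-1}+1$, so that
\[
\Phi_{J_i}\le2^{-i-3}\ \text{ on }[0,s_{i-1}],\qquad |\Phi_{J_i}-1|\le2^{-i-3}\ \text{ on }[s_i,\infty).
\]
Let $w=c_01_{J_0}+\sum_{i\ge1}(-1)^i1_{J_i}$, with $c_0$ chosen so that $\langle w,\nu_*\rangle=0$. Put
\[
\Phi=c_0\Phi_{J_0}+\sum_{i\ge1}(-1)^i\Phi_{J_i}.
\]
On $[s_{i-1},s_i]$ the series is bounded in absolute value by $1+2U([0,1])+1/8$. At time $s_i$ it is within $1/8$ of $-1$ when $i$ is odd, and within $1/8$ of $0$ when $i$ is even. Since $\Phi_{J_0}$ is bounded and converges, $\Phi$ is bounded and has no limit.

For small $\eps>0$, consider the solution with
\[
\nu_0=(1+\eps w)\nu_*,\qquad \eta_0=\la\eta_*,\qquad X(0)=1+(q_l+q_r)/2 .
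\]
Until $Q$ leaves $(q_l,q_r)$ we have $B=1$. Up to that time \eqref{ident} gives $F-g*F=\bG*f=-\xi$, so $F=-U*\xi=-\eps\Phi$. By \eqref{ode}, $Q=Q(0)+\eps\Phi$ up to that time. If $\eps\|\Phi\|_\infty<(q_r-q_l)/2$, then $Q$ never leaves the interval. Thus $X=X(0)+\eps\Phi$ has no limit.\qed

\section{Results Regarding Light-tailed Service Times}\label{sec-light}

\subsection{The Supercritical Regime}

We use the Paley--Wiener theorem \cite[Chapter 2, Theorem 4.1]{GLS}. It states that if $a,v\in L^1(\R_+)$ and $1+\hat a(z)\ne0$ for $\re z\ge0$, then the locally integrable solution of $u+a*u=v$ belongs to $L^1(\R_+)$. Write $L^1_\gamma=L^1(\R_+,e^{\gamma t}dt)$.

\begin{proof}[Proof of Theorem \ref{th-light}(1)]
Let $0<\gamma<\gamma_*$ and $\delta\in L^1_\gamma$. Put $Y=\bG*f=B-1-\xi$. By Theorem \ref{th-queue}(1), $B-1$ has compact support. Also $|\xi|\le\delta$ and $|\xi'|\le-\delta'$, and integration by parts shows that $\delta'\in L^1_\gamma$. Hence $Y,Y'\in L^1_\gamma$. Since $Y'=f-g*f$,
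\[
f+\big((\gamma+1)\bG-g\big)*f=(\gamma+1)Y+Y' .
\]
The kernel belongs to $L^1_\gamma$. One plus its transform equals $(z+\gamma+1)\cG(z)$, which has no zero in $\re z\ge-\gamma$. Multiplying the equation by $e^{\gamma t}$ and applying the Paley--Wiener theorem gives $f\in L^1_\gamma$. The monotone functions $\delta$ and $\bG$ belong to $L^1_\gamma$, so they are $O(e^{-\gamma t})$. Hence so is $\Delta=\delta+\bG*|f|$. If $\nu_0\le2\nu_*$, then $\delta\le\bG_e\in L^1_\gamma$.

Now let $\gamma>\gamma'>\gamma_*$. Let $w$ be a bounded function that is not a.e.\ zero, is supported in some $[0,x_0]\subset[0,H^s)$, and satisfies $\langle w,\nu_*\rangle=0$. For small $\eps>0$, consider the solution with $\nu_0=(1+\eps w)\nu_*$, $\eta_0=\la\eta_*$ and $X(0)=1+q_l$. Then
\[
c\eps\,\bG(t+x_0)\le\delta(t)\le C\eps\,\bG(t).
\]
If $\bG\notin L^1_{\gamma'}$, the lower bound shows that $\Delta$ is not $O(e^{-\gamma t})$.

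Otherwise $\cG(z_0)=0$ for some $z_0$ with $\re z_0\ge-\gamma'$. The function
\[
\zeta(x)=\frac1{\bG(x)}\int_0^\infty e^{-z_0t}\bG(x+t)\,dt
\]
is continuous on $[0,H^s)$ and vanishes at $0$. It is not identically zero, since otherwise differentiating $\int_x^\infty e^{-z_0t}\bG(t)\,dt$ would give $\bG=0$. So $\zeta$ is not constant, and we may choose $w$ with $\langle w\zeta,\nu_*\rangle\ne0$.

By \eqref{main} and \eqref{av} with $b=1$, we have $\|f\|_1=O(\eps)$. For small $\eps$, \eqref{dist} then gives $y<q_l$ at all times. Thus $B\equiv1$ and $\bG*f=-\xi$. If $\Delta=O(e^{-\gamma t})$, then $f\in L^1_{\gamma'}$ by \eqref{av}, and we reach the contradiction
\[
0=-\cG(z_0)\hat f(z_0)=\hat\xi(z_0)=\eps\langle w\zeta,\nu_*\rangle .\qedhere
\]
\end{proof}

\subsection{Slower Convergence in the Critical Regime}

The example comes from a stable linear convolution equation that acquires a periodic solution when a positive part is inserted. This is the phenomenon behind the counterexamples to the Aizerman and Kalman conjectures in control theory.

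\begin{proof}[Proof of Theorem \ref{th-light}(2)]
Let $\sigma(t)=(\sin t)^+$ for $t\in\R$. Let $\kappa$ be the kernel of Lemma \ref{lem-kernel}, with support in $[0,H_0]$.

\smallskip\noindent\textbf{Step 1.} \emph{The service distribution.}
Choose $\tau\in(0,1/4]$ so small that
\[
e^{\tau H_0}\le2,\qquad \sup_{x\ge0}\Big|\int_0^xe^{\tau y}\kappa(y)\,dy\Big|\le\frac12,\qquad 1-\hat\kappa(z)\ne0\ \text{ for }\re z\ge-\tau .
\]
The last condition can be met because $\hat\kappa(z-s)\to\hat\kappa(z)$ as $s\downarrow0$, uniformly on $\re z\ge0$. Put
\[
A(x)=e^{-\tau x}\Big(1-\int_0^xe^{\tau y}\kappa(y)\,dy\Big).
\]
Then $A(0)=1$, $A'=-\tau A-\kappa$, and $\frac12\le e^{\tau x}A(x)\le\frac32$. Hence $\hat A(1/4)\ge1>\hat A(2)$, so $\hat A(\beta)=1$ for some $\beta\in[1/4,2]$. Define
\[
\bG(x)=e^{-\beta x}A(x),\qquad \theta=\beta+\tau .
\]
Then $-\bG'/\bG=\theta+\kappa/A$, and $|\kappa/A|\le4\|\kappa\|_\infty\le1/8$. So $\bG$ is the tail of a distribution with mean one. Its hazard rate lies in $[1/8,3]$ and equals $\theta$ beyond $H_0$.

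\smallskip\noindent\textbf{Step 2.} \emph{The case $\la\ne1$.}
For $\re z>-\theta$ we have $\cG(z)=(1-\hat\kappa(z+\beta))/(z+\theta)\ne0$. Hence $\gamma_*=\theta$. Also $\bG(x+t)\le3e^{-\theta t}\bG(x)$, so $\delta(t)\le6e^{-\theta t}$ for every initial condition. Claim (a) now follows from part (1), Theorem \ref{th-main}(2), and Theorem \ref{th-queue}(1) and (2).

\smallskip\noindent\textbf{Step 3.} \emph{The case $\la=1$.}
For $t\in\R$, put
\[
\tilde Q(t)=\eps e^{-\beta t}\sigma(t),\qquad \tilde f(t)=-\tilde Q'(t)-\theta\tilde Q(t)=-\eps e^{-\beta t}(\sigma'+\tau\sigma)(t).
\]
Integration by parts and Lemma \ref{lem-kernel} give
\[
\int_0^\infty A(x)(\sigma'+\tau\sigma)(t-x)\,dx=\sigma(t)-\int_0^\infty\kappa(x)\sigma(t-x)\,dx=(\sin t)^- .
\]
Therefore
\begin{equation}\label{exact}
\int_0^\infty\bG(x)\tilde f(t-x)\,dx=-\eps e^{-\beta t}(\sin t)^- .
\end{equation}
Let $w(x)=\tilde f(-x)$ for $0\le x\le H_0$. On $(H_0,\infty)$, let $w$ be the constant for which $\int_{H_0}^\infty w\bG=\int_{H_0}^\infty\tilde f(-x)\bG(x)\,dx$. Since $\bG$ is exponential beyond $H_0$,
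\[
\int_0^\infty w(x)\bG(x+t)\,dx=\int_0^\infty\tilde f(-x)\bG(x+t)\,dx,\qquad t\ge0 .
\]
For small $\eps$, the measure $\nu_0=(1+w)\nu_*$ and the function $k=1+\tilde f$ on $\R_+$ are nonnegative. Define $\nu_t$ by \eqref{nu}, and let $\eta_t=\eta_*$. By \eqref{exact},
\[
\langle\one,\nu_t\rangle=1-\eps e^{-\beta t}(\sin t)^- .
\]
Set $X(t)=1+\eps e^{-\beta t}\sin t$. Then \eqref{idle} holds with $Q=\tilde Q$, provided $\eps\le1/\theta$. Since patience is exponential, $R'=\theta Q$. So \eqref{bal} reduces to $\tilde Q'=-\tilde f-\theta\tilde Q$, which is the definition of $\tilde f$. Thus $(X,\nu,\eta)$ is a solution. The inequality $\Delta\ge1-B$ completes the proof of (b).
\end{proof}

\appendix

\section{Two Standard Facts about Convolutions}

\begin{lemma}\label{lem-spread}
For every $L>0$, some convolution power of $g$ is bounded below a.e.\ by a positive constant on an interval of length $L$ in $(0,\infty)$.
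\end{lemma}

\begin{proof}
The function $(g\wedge1)*(g\wedge1)$ is continuous and not identically zero. So $g^{*2}\ge c1_{[a,a']}$ for some $c>0$ and $0<a<a'$. For $i\ge2$, the $i$th convolution power of $1_{[a,a']}$ is continuous, and is positive on $(ia,ia')$. Take $i$ with $i(a'-a)>L$.
\end{proof}

\begin{lemma}\label{lem-sub}
If $b$ is strongly subexponential, then for every $y>0$,
\[
\lim_{t\to\infty}\frac{b(t-y)}{b(t)}=1,\qquad \limsup_{t\to\infty}\frac1{b(t)}\int_y^{t-y}b(x)b(t-x)\,dx\le2\int_y^\infty b .
\]
In particular, $e^{-ct}=O(b(t))$ for every $c>0$.
\end{lemma}

\begin{proof}
For $t>2y$, monotonicity gives
\[
(b*b)(t)\ge2b(t)\int_0^{t/2}b+2\big(b(t-y)-b(t)\big)\int_y^{t/2}b .
\]
Dividing by $b(t)$ proves the first limit, which implies the last claim. The integral over $[y,t-y]$ is at most $(b*b)(t)-2b(t)\int_0^yb$. This proves the remaining inequality.
\end{proof}

\section{Construction of the Kernel}

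\begin{lemma}\label{lem-kernel}
There is a real, compactly supported function $\kappa$ on $\R_+$ such that
\[
\|\kappa\|_\infty\le\frac1{32},\qquad \sup_{x\ge0}\Big|\int_0^x\kappa\Big|\le\frac14,\qquad \inf_{\re z\ge0}|1-\hat\kappa(z)|>0,
\]
and $\int_0^\infty\kappa(x)(\sin(t-x))^+\,dx=\sin t$ for all $t\in\R$.
\end{lemma}

\begin{proof}
In this proof $i$ is the imaginary unit. The function $\psi_0(x)=4(x-i)e^{-(1-i)x}$ satisfies
\[
1-\hat\psi_0(z)=\Big(\frac{z+1+i}{z+1-i}\Big)^2 .
\]
Hence $\int\psi_0=2$, and $|1-\hat\psi_0|\ge1/9$ on $\re z\ge0$. Choose an integer $n_0$ and a compactly supported complex function $\psi$, constant on each interval $[m/n_0,(m+1)/n_0)$, such that $\int\psi=2$ and $\|\psi-\psi_0\|_1\le1/18$. On $\re z\ge0$ we then have $|1-\hat\psi|\ge1/18$. On the same half-plane, the transforms of $\psi$ and of its conjugate $\psi^c$ are bounded by $C/|z|$.

Let $L$ be a large integer multiple of $2\pi n_0$, and put
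\[
\kappa(x)=\frac2L\re\big(\psi(x/L)e^{ix}\big).
\]
For large $L$ we have $\|\kappa\|_\infty\le1/32$. The factor $\psi(x/L)$ is constant on each interval $[2\pi m,2\pi(m+1))$, so $\kappa$ has integral zero over each of them. Thus $|\int_0^x\kappa|\le2\pi/32<1/4$.

Next,
\[
\hat\kappa(z)=\hat\psi(L(z-i))+\widehat{\psi^c}(L(z+i)).
\]
If $\re z\ge0$ and $\im z\ge0$, the second term is at most $C/L$ in modulus. So $|1-\hat\kappa(z)|\ge1/36$ for large $L$. Since $\kappa$ is real, the same bound holds when $\im z\le0$.

Finally, for $0\le x<2\pi$ we have $\sum_{m\ge0}\psi((x+2\pi m)/L)=\frac L{2\pi}\int\psi=L/\pi$. Hence $\sum_{m\ge0}\kappa(x+2\pi m)=\frac2\pi\cos x$, and
\[
\int_0^\infty\kappa(x)(\sin(t-x))^+\,dx=\frac2\pi\int_0^\pi\cos(t-s)\sin s\,ds=\sin t .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Asm} S.~Asmussen, \emph{Applied Probability and Queues}, 2nd ed., Springer, 2003.

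\bibitem{AFK} S.~Asmussen, S.~Foss and D.~Korshunov, Asymptotics for sums of random variables with local subexponential behaviour, \emph{J. Theoret. Probab.} 16 (2003), 489--518.

\bibitem{AKKR} R.~Atar, W.~Kang, H.~Kaspi and K.~Ramanan, Large-time limit of nonlinearly coupled measure-valued equations that model many-server queues with reneging, arXiv:2107.05226 (2021); \emph{SIAM J. Math. Anal.} 55 (2023), 7189--7239.

\bibitem{CM} J.~A. Ca\~nizo and S.~Mischler, Harris-type results on geometric and subgeometric convergence to equilibrium for stochastic semigroups, arXiv:2110.09650.

\bibitem{CY} J.~A. Ca\~nizo and H.~Yolda\c{s}, Asymptotic behaviour of neuron population models structured by elapsed-time, arXiv:1803.07062.

\bibitem{Gab} P.~Gabriel, Measure solutions to the conservative renewal equation, arXiv:1704.00582.

\bibitem{GLS} G.~Gripenberg, S.-O. Londen and O.~Staffans, \emph{Volterra Integral and Functional Equations}, Cambridge University Press, 1990.

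\bibitem{Kan} W.~Kang, Long time limits of fluid models for many-server queues with abandonment via nonlinear Volterra equations, \emph{Stochastic Systems} (2026), doi:10.1287/stsy.2025.0096.

\bibitem{KR10} W.~Kang and K.~Ramanan, Fluid limits of many-server queues with reneging, \emph{Ann. Appl. Probab.} 20 (2010), 2204--2260.

\bibitem{KR12} W.~Kang and K.~Ramanan, Asymptotic approximations for stationary distributions of many-server queues with abandonment, \emph{Ann. Appl. Probab.} 22 (2012), 477--521.

\bibitem{KasR} H.~Kaspi and K.~Ramanan, Law of large numbers limits for many-server queues, \emph{Ann. Appl. Probab.} 21 (2011), 33--114.

\bibitem{Klu} C.~Kl\"uppelberg, Subexponential distributions and integrated tails, \emph{J. Appl. Probab.} 25 (1988), 132--141.

\bibitem{LW} Y.~Liu and W.~Whitt, Large-time asymptotics for the $G_t/M_t/s_t+GI_t$ many-server fluid queue with abandonment, \emph{Queueing Syst.} 67 (2011), 145--182.

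\bibitem{LZ} Z.~Long and J.~Zhang, Convergence to equilibrium states for fluid models of many-server queues with abandonment, \emph{Oper. Res. Lett.} 42 (2014), 388--393; preprint arXiv:1308.5318.

\bibitem{Whi} W.~Whitt, Fluid models for multiserver queues with abandonments, \emph{Oper. Res.} 54 (2006), 37--54.

\end{thebibliography}

\end{document}
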